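\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\orb}{orb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Commuting groups on K\"ahler manifolds]{Commuting groups of automorphisms of compact K\"ahler manifolds}
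\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32M05, 14J50, 22E40}

\begin{document}

\begin{abstract}
We show that at most \(n/2\) commuting groups of automorphisms of a compact K\"ahler \(n\)-fold can have a non-virtually solvable action on cohomology. By the same method, we find the least dimension in which a Hilbert modular group of degree \(d \ge 2\) has an infinite action on cohomology: it is \(2d\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a compact connected K\"ahler manifold of dimension \(n \ge 1\), and let \(\Aut(X)^*\) be the image of its automorphism group in \(\GL(H^{1,1}(X,\R))\). An element of \(\Aut(X)^*\) has \emph{positive entropy} if its spectral radius exceeds one, and a subgroup has positive entropy if all its nontrivial elements do. Dinh and Sibony~\cite{DS} proved that an abelian subgroup of positive entropy has rank at most \(n-1\). To state a counterpart for commuting nonabelian groups, we use the following number.

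\begin{definition}
The \emph{derived rank} of a subgroup \(\Gamma \le \Aut(X)^*\) is
\[
\delta(\Gamma) = \max\{ r \ge 0 \colon [\Gamma,\Gamma] \text{ contains a copy of } \Z^r \text{ of positive entropy} \}.
\]
\end{definition}

For commuting groups, one might only expect the derived ranks to add up to at most \(n-1\). Our main result says that every single group takes up one further dimension.

\begin{theorem} \label{thm:commuting}
Let \(\Gamma_1, \ldots, \Gamma_m \le \Aut(X)^*\) be pairwise commuting subgroups.
\begin{enumerate}[(i)]
\item \label{item:ranks} If \(\delta(\Gamma_i) \ge 1\) for all \(i\), then
\[ (\delta(\Gamma_1) + 1) + \cdots + (\delta(\Gamma_m) + 1) \le n. \]
\item \label{item:half} If none of the \(\Gamma_i\) is virtually solvable, then \(2m \le n\).
\end{enumerate}
\end{theorem}

\begin{example}
Let \(E\) be an elliptic curve. The action of \(\SL_{r+1}(\Z)\) on \(E^{r+1}\) has derived rank \(r\), as one sees from the units of a totally real field of degree \(r+1\). Products of these actions give equality in~\eqref{item:ranks} for any prescribed ranks, and hence also in~\eqref{item:half}.
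\end{example}

The same phenomenon governs the K\"ahler case of the Zimmer program for lattices in products. There one asks for the least \(n\) such that a given lattice acts holomorphically on some \(X\) with infinite image in \(\Aut(X)^*\). Below this dimension, every action virtually factors through the connected Lie group \(\Aut^0(X)\). For the Hilbert modular group of a totally real field of degree \(d \ge 2\), the known rank bound gives \(n \ge d+1\), whereas the evident examples have dimension \(2d\). We close this gap.

\begin{definition}
For an irreducible root system \(\Phi\), let \(\orb \Phi\) be the least cardinality of an orbit of a nonzero vector under the Weyl group.
\end{definition}

In the next theorem, \(G = G_1 \times \cdots \times G_d\) is the group of real points of a simply connected semisimple real algebraic group, with noncompact almost simple factors \(G_i\). Lattices in other connected linear semisimple groups without compact factors are covered by taking preimages.

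\begin{theorem} \label{thm:lattices}
Suppose that \(\rank_\R G \ge 2\), and let \(\Phi_i\) be the restricted root system of \(G_i\). If an irreducible lattice in \(G\) acts holomorphically on \(X\) with infinite image in \(\Aut(X)^*\), then
\[ n \ge \orb \Phi_1 + \cdots + \orb \Phi_d \ge \rank_\R G + d. \]
\end{theorem}

Factors of rank one are allowed, so the lattice need not have property~(T). The number \(\orb \Phi\) is the least index of a proper parabolic subgroup of the Weyl group, which gives the following values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lcccccccc}
\hline
\text{Type of } \Phi & A_r & B_r,\, C_r,\, BC_r & D_r \ (r \ge 4) & E_6 & E_7 & E_8 & F_4 & G_2 \\
\orb \Phi & r+1 & 2r & 2r & 27 & 56 & 240 & 24 & 6 \\
\hline
\end{array}
\]

\begin{corollary} \label{cor:sharp}
Let \(K\) be a totally real or totally imaginary number field with \(d\) infinite places. Let \(\mathbf{G}\) be the simply connected Chevalley group of type \(\Phi = A_r\), \(C_r\), \(D_r\), \(E_6\) or \(E_7\), and assume \(d \cdot \rank \Phi \ge 2\). Then for every finite index subgroup of \(\mathbf{G}(\mathcal{O}_K)\), the least dimension of a compact K\"ahler manifold \(X\) on which it acts with infinite image in \(\Aut(X)^*\) equals \(d \cdot \orb \Phi\).
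\end{corollary}

\begin{example}
Let \(K\) be totally real of degree \(d \ge 2\). The least dimension is \(2d\) for \(\SL_2(\mathcal{O}_K)\), it is \(kd\) for \(\SL_k(\mathcal{O}_K)\), and it is \(2gd\) for \(\operatorname{Sp}_{2g}(\mathcal{O}_K)\).
\end{example}

Finally, we allow some of the groups to act trivially on cohomology. We write \(F_2\) for the free group of rank two.

\begin{theorem} \label{thm:full}
Suppose that \(\Aut(X)\) contains \((F_2)^m\), and that exactly \(b\) of the \(m\) factors act faithfully on \(H^{1,1}(X,\R)\).
\begin{enumerate}[(i)]
\item \label{item:mixed} We have \(m + b \le n\).
\item \label{item:extremal} If \(m = n\), then \(X \cong (\PP^1)^n\).
\end{enumerate}
\end{theorem}

Every pair \(0 \le b \le m\) allowed by~\eqref{item:mixed} occurs on \((E^2)^b \times (\PP^1)^{n-2b}\).

\medskip
Here is how the proofs work. A finitely generated abelian group \(A\) acting on \(X\) has a \emph{weight polytope} in \(\Hom(A,\R)\), spanned by the logarithms of the moduli of its eigenvalues on \(H^{1,1}(X,\R)\). Each vertex belongs to a nef eigenclass, and the Hodge index theorem leaves room for at most \(n\) such classes. The rank bound \(n-1\) is what one gets if the polytope is a simplex. Now choose \(A\) as a product of abelian subgroups of the groups \([\Gamma_i, \Gamma_i]\). The composition factors of the cohomology are tensor products, and \(A\) acts with determinant one on each tensor factor. So the weight polytope is a convex hull of products of polytopes, each of which has the origin in its relative interior. By a double count, the number of vertices of such a hull is superadditive (Proposition~\ref{prop:superadditive}). This proves Theorem~\ref{thm:commuting}.

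An irreducible lattice has no commuting factors, but superrigidity provides them in the Zariski closure of its image. Integrality of the cohomology shows that all of them act nontrivially, and the same count applies. For Theorem~\ref{thm:full}, the free groups in \(\Aut^0(X)\) yield a torus which commutes with the remaining factors. We then apply Theorem~\ref{thm:commuting} to a suitable component of its fixed point set.

\medskip
The closest earlier results are the theorem of Dinh and Sibony, its extension to solvable groups by Zhang~\cite{Zhang}, and Cantat's rank bound for lattices~\cite{Cantat}. Cantat and Zeghib classified the actions of higher rank lattices on threefolds~\cite{CZ3}, which settles Hilbert modular groups of degree two. They also classified the actions of lattices in almost simple groups of rank at least \(n-1\)~\cite{CZ}. To our knowledge, the least dimension for Hilbert modular groups was not known in any degree \(d \ge 3\). Our use of nef eigenclasses follows~\cite{DS}, and the passage from a lattice to such classes follows~\cite{Cantat, CZ}. What we add is the count of vertices for products. We do not claim that Theorem~\ref{thm:lattices} is optimal outside the cases of Corollary~\ref{cor:sharp}.

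Campagnolo and Kammeyer~\cite{CK} found the largest \(m\) for which \((F_2)^m\) embeds in a given almost connected Lie group. Applied to \(\GL(H^{1,1}(X,\R))\), this bounds \(m\) by half of the Hodge number \(h^{1,1}\), which is unbounded in every dimension \(n \ge 2\). We use their passage from commuting free groups to commuting copies of \(\mathfrak{sl}_2(\C)\) in Lemma~\ref{lemma:sl2}.

\medskip
Section~\ref{section:cohomology} recalls what we need about the action on cohomology, and Section~\ref{section:polytopes} counts the vertices of weight polytopes. Theorems~\ref{thm:commuting} and~\ref{thm:lattices} and Corollary~\ref{cor:sharp} are proved in Section~\ref{section:commuting}, and Theorem~\ref{thm:full} in Section~\ref{section:full}.

\section{The action on cohomology}
\label{section:cohomology}

Put \(V = H^{1,1}(X,\R)\). An automorphism \(f\) acts on forms and classes by \(f_* = (f^{-1})^*\). A product of \(n\) classes in \(V\) is regarded as a real number, and it is invariant under \(\Aut(X)^*\). The \emph{nef cone} is the closure of the open convex cone of K\"ahler classes. We use the following standard facts.

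\begin{enumerate}[(a)]
\item \label{fact:positive} Products of \(n\) nef classes are nonnegative. If \(c \neq 0\) is nef and \(\omega\) is K\"ahler, then \(c\,\omega^{n-1} > 0\). In particular, the nef cone contains no line.
\item \label{fact:hodge} If \(c_1, \ldots, c_{n-2}\) are nef, then the symmetric form \((x,y) \mapsto x\,y\,c_1 \cdots c_{n-2}\) on \(V\) has at most one positive eigenvalue. For K\"ahler classes this is the mixed Hodge index theorem~\cite{DN}, and the nef case follows by continuity.
\item \label{fact:lieberman} The stabilizer of a K\"ahler class in the complex Lie group \(\Aut(X)\) contains \(\Aut^0(X)\) with finite index~\cite{Fujiki, Lieberman}.
\end{enumerate}

If \(\omega\) and \(\omega'\) are K\"ahler, then so is \(C\omega - \omega'\) for large \(C\). Hence for nef classes \(c_1, \ldots, c_k\), the number \(c_1 \cdots c_k\,\omega_1 \cdots \omega_{n-k}\) is either positive for all K\"ahler classes \(\omega_j\) or zero for all of them.

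The next lemma is well known. We include the short proof.

\begin{lemma} \label{lemma:integral}
\begin{enumerate}[(i)]
\item \label{item:finite} For each \(R > 0\), only finitely many numbers occur as eigenvalues of elements of \(\Aut(X)^*\) with spectral radius at most \(R\).
\item \label{item:unipotent} A subgroup of \(\Aut(X)^*\) without elements of positive entropy is virtually nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that an automorphism \(f\) has the same spectral radius on \(H^2(X,\C)\) as on \(V\). Let \(\sigma \neq 0\) be a holomorphic two-form with \(f_*\sigma = \mu\sigma\), and let \(\omega\) be a K\"ahler form. The form \(C\omega^2 - \sigma \wedge \overline{\sigma}\) is positive for large \(C\). Therefore
\[
|\mu|^{2k} \int_X \sigma \wedge \overline{\sigma} \wedge \omega^{n-2} \le C \int_X (f^k_*\omega)^2 \wedge \omega^{n-2} \le C' \,\| f^k_*|_V \|^2
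\]
for all \(k \ge 1\). The integral on the left is positive, so \(|\mu|\) is at most the spectral radius on \(V\). Complex conjugation takes care of \(H^{0,2}(X)\).

The characteristic polynomial of \(f_*\) on \(H^2(X,\C)\) has integer coefficients. A bound on its roots leaves finitely many possibilities, which proves~\eqref{item:finite}.

For~\eqref{item:unipotent}, take the preimage of the subgroup in \(\Aut(X)\), and pass to the finite index subgroup acting trivially modulo \(3\) on \(H^2(X,\Z)/\text{torsion}\). If \(\zeta\) is an eigenvalue of one of its elements, then \((\zeta-1)/3\) is an algebraic integer whose conjugates all have modulus at most \(2/3\). So \(\zeta = 1\), and Kolchin's theorem shows that the image in \(\GL(V)\) is nilpotent.
\end{proof}

\section{Vertices of weight polytopes}
\label{section:polytopes}

Let \(A\) be a finitely generated abelian group with a homomorphism to \(\Aut(X)^*\). Then \(V \otimes \C\) is the sum of the generalized eigenspaces of finitely many characters \(\psi \colon A \rightarrow \C^*\).

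\begin{definition}
The homomorphisms \(\log|\psi| \in \Hom(A,\R)\) are the \emph{weights} of~\(A\). Their convex hull \(P(A)\) is the \emph{weight polytope}.
\end{definition}

Collecting the characters with the same weight gives an \(A\)-invariant real decomposition \(V = \bigoplus_\chi V_\chi\). We write \(v(P)\) for the number of vertices of a polytope~\(P\).

\subsection{The upper bound}

The following proposition recasts the argument of Dinh and Sibony~\cite{DS} in the form we need.

\begin{proposition} \label{prop:vertices}
We have \(v(P(A)) \le n\).
\end{proposition}

\begin{proof}
\emph{Step 1: nef eigenclasses.} Let \(\chi\) be a vertex. The elements of \(A \otimes \R\) on which \(\chi\) is larger than all other weights form a nonempty open cone. This cone contains some \(a \in A\). Choose a K\"ahler class \(\omega\) whose component in \(V_\chi\) is nonzero. For \(0 \neq x \in V_{\chi'}\), we have \(\|a^k x\|^{1/k} \rightarrow e^{\chi'(a)}\). So every limit point of the sequence \(a^k\omega/\|a^k\omega\|\) is a nonzero nef class in \(V_\chi\).

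The nef classes in \(V_\chi\) thus form a nonzero closed \(A\)-invariant convex cone without lines. By Brouwer's fixed point theorem, the first generator of \(A\) has an eigenvector in this cone. We intersect the cone with the corresponding eigenspace and continue with the next generator. In the end, we obtain a nef class \(c_\chi \neq 0\) with
\[ a\,c_\chi = e^{\chi(a)} c_\chi \quad \text{for all } a \in A. \]

\emph{Step 2: their products are positive.} Let \(\chi_1, \ldots, \chi_k\) be distinct vertices with \(k \le n\), and put \(c_j = c_{\chi_j}\). We show by induction that \(c_1 \cdots c_k\,\omega^{n-k} > 0\) for K\"ahler classes \(\omega\). For \(k \le 1\) this is~\eqref{fact:positive}. Let \(k \ge 2\), write
\[ \Theta = c_1 \cdots c_{k-2}, \qquad c = c_{k-1}, \qquad c' = c_k, \]
and suppose that \(\Theta\,c\,c'\,\omega^{n-k} = 0\). By induction,
\[
R(\omega_0, \ldots, \omega_{n-k}) = \frac{\Theta\,c\,\omega_0 \cdots \omega_{n-k}}{\Theta\,c'\,\omega_0 \cdots \omega_{n-k}}
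\]
is a well-defined positive function of K\"ahler classes \(\omega_0, \ldots, \omega_{n-k}\).

Fix \(\omega_1, \ldots, \omega_{n-k}\) and consider the form \(q(x,y) = \Theta\,x\,y\,\omega_1 \cdots \omega_{n-k}\). We have \(q(c,c') = 0\) by assumption and \(q(\omega,\omega) > 0\) by induction. By~\eqref{fact:hodge}, the form \(q\) is negative semidefinite on \(\omega^\perp\). Set \(t = R(\omega, \omega_1, \ldots, \omega_{n-k})\). Then \(u = c - tc'\) lies in \(\omega^\perp\), and
\[ q(u,u) = q(c,c) + t^2 q(c',c') \ge 0. \]
Hence \(q(u,u) = 0\). By the Cauchy--Schwarz inequality, \(u\) is orthogonal to \(\omega^\perp\), and so to all of \(V\). This says that \(R\) does not depend on its first argument. Since \(R\) is symmetric, it is constant. On the other hand, invariance of the product gives
\[ R(a\omega, \ldots, a\omega) = e^{\chi_k(a) - \chi_{k-1}(a)} R(\omega, \ldots, \omega) \]
for all \(a \in A\). So \(\chi_{k-1} = \chi_k\), a contradiction.

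\emph{Step 3: conclusion.} For \(n\) distinct vertices, the number \(c_1 \cdots c_n\) is positive and \(A\)-invariant, whence \(\chi_1 + \cdots + \chi_n = 0\). If there were a further vertex \(\chi_{n+1}\), we could substitute it for \(\chi_n\) and would get \(\chi_{n+1} = \chi_n\).
\end{proof}

\subsection{The lower bound}

Call a polytope in a real vector space \emph{balanced} if it contains the origin in its relative interior. The polytope \(\{0\}\) is balanced.

\begin{proposition} \label{prop:superadditive}
Let \(E_1, \ldots, E_m\) be finite-dimensional real vector spaces. Let \(P \subset E_1 \times \cdots \times E_m\) be the convex hull of finitely many products \(Q_1 \times \cdots \times Q_m\) of balanced polytopes \(Q_i \subset E_i\). Suppose that for each \(i\), the projection \(P_i\) of \(P\) to \(E_i\) is different from \(\{0\}\). Then
\[ v(P) \ge v(P_1) + \cdots + v(P_m). \]
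\end{proposition}

\begin{proof}
Let \(I\) be the set of pairs \((i,u)\) in which \(u\) is a vertex of \(P_i\). Each \(P_i\) contains a balanced polytope of positive dimension, so \(u \neq 0\) for all \((i,u) \in I\). The set
\[ F_{i,u} = \{ x \in P \colon x_i = u \} \]
is a nonempty face of \(P\). In particular, its vertices are vertices of \(P\).

For a vertex \(x\) of \(P\), let \(k(x)\) be the number of indices \(j\) with \(x_j \neq 0\). Then \(x \in F_{i,u}\) holds for at most \(k(x)\) pairs \((i,u) \in I\). Suppose that \((i,u)\) is such a pair. Being a vertex, \(x\) lies in one of the products \(Q_1 \times \cdots \times Q_m\). So \(F_{i,u}\) contains
\[ Q_1 \times \cdots \times Q_{i-1} \times \{u\} \times Q_{i+1} \times \cdots \times Q_m. \]
The polytope \(Q_j\) contains both \(0\) and \(x_j\), so this product has dimension at least \(k(x) - 1\). Consequently \(v(F_{i,u}) \ge k(x)\). Letting \(x\) run through the vertices of \(P\), we obtain
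\[
|I| = \sum_{(i,u) \in I} \ \sum_{x \in F_{i,u}} \frac{1}{v(F_{i,u})} \le \sum_{x} \ \sum_{\substack{(i,u) \in I \\ x \in F_{i,u}}} \frac{1}{k(x)} \le v(P). \qedhere
\]
\end{proof}

\section{Commuting subgroups and lattices}
\label{section:commuting}

\subsection{Proof of Theorem~\ref{thm:commuting}}

For part~\eqref{item:ranks}, put \(r_i = \delta(\Gamma_i)\) and choose subgroups \(A_i \cong \Z^{r_i}\) of positive entropy in \([\Gamma_i, \Gamma_i]\). The direct product \(A = A_1 \times \cdots \times A_m\) maps to \(\Aut(X)^*\), and \(P(A)\) projects onto \(P(A_i)\) under restriction.

Every composition factor of the \(\Gamma_1 \times \cdots \times \Gamma_m\)-module \(V \otimes \C\) has the form \(U_1 \otimes \cdots \otimes U_m\), where \(U_i\) is an irreducible \(\Gamma_i\)-module. Let \(Q_i\) be the convex hull of the weights of \(A_i\) on \(U_i\). Then the weights of \(A\) on the composition factor have convex hull \(Q_1 \times \cdots \times Q_m\), and \(P(A)\) is the convex hull of these products. Since \(A_i \le [\Gamma_i,\Gamma_i]\) acts on \(U_i\) with determinant one, its weights on \(U_i\), counted with multiplicity, add up to zero. So \(Q_i\) is balanced.

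Next, consider the homomorphism \(a \mapsto (\chi(a))_\chi\) on \(A_i\), where \(\chi\) runs through the weights of \(A_i\) on \(V\). It is injective because \(A_i\) has positive entropy, and it has discrete image by Lemma~\ref{lemma:integral}\,\eqref{item:finite}. The image therefore spans a space of dimension \(r_i\), which means that the weights span \(\Hom(A_i,\R)\). As \(0 \in P(A_i)\), we get \(\dim P(A_i) = r_i \ge 1\). Now Propositions~\ref{prop:vertices} and~\ref{prop:superadditive} give
\[ n \ge v(P(A)) \ge \sum_{i=1}^m v(P(A_i)) \ge \sum_{i=1}^m (r_i + 1). \]

For part~\eqref{item:half}, the Tits alternative~\cite{Tits} shows that \(\Gamma_i\) contains a nonabelian free group, and then so does \([\Gamma_i,\Gamma_i]\). By Lemma~\ref{lemma:integral}\,\eqref{item:unipotent}, some \(f \in [\Gamma_i,\Gamma_i]\) has positive entropy. The weights of \(\langle f \rangle\) add up to zero, so \(f^{-1}\) has positive entropy as well. Thus \(\delta(\Gamma_i) \ge 1\), and part~\eqref{item:ranks} applies. \qed

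\subsection{Proof of Theorem~\ref{thm:lattices}}

Let \(\Gamma\) be the lattice and let \(\rho \colon \Gamma \rightarrow \GL(V)\) be the induced representation. We use two classical theorems.

The first is Margulis superrigidity~\cite{Margulis}, in the form of~\cite[Corollary~16.1.4]{Morris}. After replacing \(\Gamma\) by a finite index subgroup, there are a continuous representation \(\pi \colon G \rightarrow \GL(V)\) and a compact group \(C \le \GL(V)\) centralizing \(\pi(G)\) such that
\[ \rho(\gamma) \in \pi(\gamma)\,C \quad \text{for all } \gamma \in \Gamma. \]
In particular, \(\rho(\gamma)\) and \(\pi(\gamma)\) have the same spectral radius. The second is due to Prasad and Raghunathan~\cite[Theorem~2.8]{PR}: every Cartan subgroup of \(G\) has a conjugate \(H\) such that \(\Gamma \cap H\) is cocompact in \(H\).

\subsubsection{Every factor acts nontrivially}

If \(\pi\) were trivial, then \(\rho(\Gamma)\) would have compact closure. This closure preserves the nef cone and hence its interior, so averaging would produce a \(\Gamma\)-invariant K\"ahler class. By~\eqref{fact:lieberman}, the group \(\rho(\Gamma)\) would be finite. So \(\pi\) is nontrivial. The spectral radius of \(\pi(g)\) is then a continuous function on \(G\) which takes all values in \([1,\infty)\), as one sees on a suitable split one-parameter subgroup.

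Suppose that \(\pi\) is trivial on \(G_i\). Since \(\Gamma\) is irreducible, \(\Gamma G_i\) is dense in \(G\). Hence the spectral radii of the elements \(\rho(\gamma)\) are dense in \([1,\infty)\). This contradicts Lemma~\ref{lemma:integral}\,\eqref{item:finite}.

\subsubsection{The weight polytope}

Choose a maximally split Cartan subgroup \(H = T \times \exp \mathfrak{a}\) in which \(A = \Gamma \cap H\) is cocompact. Here \(T\) is compact abelian, and \(\mathfrak{a} = \mathfrak{a}_1 \oplus \cdots \oplus \mathfrak{a}_d\) is a sum of maximal split abelian subalgebras of the factors. The group \(A\) is finitely generated abelian and projects with finite kernel onto a lattice in \(\mathfrak{a}\). This identifies \(\Hom(A,\R)\) with \(\mathfrak{a}^*\).

The compact group \(\pi(T)C\) preserves every restricted weight space of \(\pi\). On the space of weight \(\lambda\), an element \(t\exp(x) \in A\) acts as \(e^{\lambda(x)}\) times an element of this compact group. So the weights of \(A\) are precisely the restricted weights of \(\pi\).

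Now \(V \otimes \C\) is a sum of tensor products of irreducible \(G_i\)-modules, and \(\mathfrak{a}_i\) acts with trace zero on each of these modules. As before, \(P(A)\) is a convex hull of products of balanced polytopes. Its projection \(P_i \subset \mathfrak{a}_i^*\) is the convex hull of the restricted weights of \(\pi|_{G_i}\), and is therefore invariant under the Weyl group of \(\Phi_i\). It differs from \(\{0\}\) because \(G_i\) is noncompact, almost simple and acts nontrivially. Hence \(v(P_i) \ge \orb \Phi_i\), and Propositions~\ref{prop:vertices} and~\ref{prop:superadditive} yield
\[ n \ge v(P(A)) \ge \orb \Phi_1 + \cdots + \orb \Phi_d. \]
The table in the introduction shows that \(\orb \Phi_i \ge \rank \Phi_i + 1\). \qed

\subsection{Proof of Corollary~\ref{cor:sharp}}

The group \(\mathbf{G}(\mathcal{O}_K)\) and its finite index subgroups are irreducible lattices in \(\mathbf{G}(\R)^d\) or in \(\mathbf{G}(\C)^d\). All factors have restricted root system \(\Phi\), so the lower bound is Theorem~\ref{thm:lattices}.

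For the listed types, \(\mathbf{G}\) has a nontrivial representation of dimension \(N = \orb \Phi\) defined over \(\Z\). It is the standard representation in the classical cases, and the one of dimension \(27\) or \(56\) otherwise. So \(\mathbf{G}(\mathcal{O}_K)\) acts on \(\mathcal{O}_K^N\). If \(K\) is totally real, then \(\mathcal{O}_K^N \cong \Z^{dN}\), and we obtain an action on \(E^{dN}\). If \(K\) is totally imaginary, choose one complex embedding for each infinite place. This realizes \(\mathcal{O}_K^N\) as a lattice in \(\C^{dN}\), and we obtain an action on the quotient torus. In both cases the group acts by an unbounded group of linear maps. So it acts with infinite image on the space of Hermitian forms, which is \(H^{1,1}\) of the torus. \qed

\section{Products of free groups in the full automorphism group}
\label{section:full}

We now prove Theorem~\ref{thm:full}. Let \(\Gamma_1, \ldots, \Gamma_b\) be the factors which act faithfully on \(V\), let \(\Gamma\) be their product, and put \(a = m - b\). If \(a = 0\), then Theorem~\ref{thm:commuting}\,\eqref{item:half} gives \(m + b = 2b \le n\), and the case \(m = n\) cannot occur. So we assume \(a \ge 1\).

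\subsection{Preliminaries}

The following lemma adapts the Zariski closure argument of \cite[Section~5.1]{CK} so as to keep track of the centralizer.

\begin{lemma} \label{lemma:sl2}
The group \(S = \SL_2(\C)^a\) acts holomorphically on \(X\) with finite kernel, by an action which commutes with \(\Gamma\).
\end{lemma}

\begin{proof}
In each of the \(a\) remaining factors, the kernel of the action on \(V\) is a nontrivial normal subgroup of \(F_2\), hence nonabelian free. By~\eqref{fact:lieberman}, it has a finite index subgroup in \(\Aut^0(X)\). We thus find nonabelian free groups \(L_1, \ldots, L_a \le \Aut^0(X)\) which commute with each other and with \(\Gamma\).

Let \(\mathfrak{g}\) be the Lie algebra of \(\Aut^0(X)\), with center \(\mathfrak{z}\). The adjoint representation \(\Ad \colon \Aut(X) \rightarrow \GL(\mathfrak{g})\) is injective on \(L_j\) because \(L_j\) has trivial center. So the complex Zariski closure of \(\Ad(L_j)\) is not virtually solvable, and its Lie algebra contains a subalgebra \(\mathfrak{l}_j \cong \mathfrak{sl}_2(\C)\). The algebras \(\mathfrak{l}_j\) commute with each other and with \(\Ad(\Gamma)\). They lie in the algebraic hull of \(\ad \mathfrak{g}\), which has the same derived algebra as \(\ad \mathfrak{g}\)~\cite[Corollary~7.9]{Borel}. Being perfect, they lie in \(\ad \mathfrak{g} = \mathfrak{g}/\mathfrak{z}\).

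Central extensions of \(\mathfrak{sl}_2(\C)\) split, so \(\mathfrak{l}_j\) lifts to a subalgebra \(\mathfrak{s}_j \cong \mathfrak{sl}_2(\C)\) of \(\mathfrak{g}\). For \(\gamma \in \Gamma\) and \(x \in \mathfrak{s}_j\), we have \(\Ad(\gamma)x - x \in \mathfrak{z}\). Hence \(\Ad(\gamma)\) fixes \([\mathfrak{s}_j,\mathfrak{s}_j] = \mathfrak{s}_j\) pointwise. Likewise \([\mathfrak{s}_j,\mathfrak{s}_k] \subset \mathfrak{z}\) for \(j \neq k\), and the Jacobi identity gives \([\mathfrak{s}_j,\mathfrak{s}_k] = [[\mathfrak{s}_j,\mathfrak{s}_j],\mathfrak{s}_k] = 0\). So the \(\mathfrak{s}_j\) span a copy of \(\mathfrak{sl}_2(\C)^a\) fixed by \(\Gamma\). As \(S\) is simply connected with finite center, this subalgebra integrates to the required action.
\end{proof}

We also need the Bia{\l}ynicki-Birula decomposition for K\"ahler manifolds, due to Carrell--Sommese~\cite{CS} and Fujiki~\cite{FujikiFixed}. Suppose that \(\C^*\) acts holomorphically on \(X\) with at least one fixed point. Then the fixed point set is a closed submanifold, and it has exactly one component \(Y\) for which
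\[ U = \{ x \in X \colon \lim_{t \rightarrow 0} t \cdot x \in Y \} \]
is open. This component is called the \emph{source}. The complement \(X \setminus U\) is a proper closed analytic subset, the limit map \(U \rightarrow Y\) is a bundle of affine spaces, and \(\C^*\) has no negative weights on \(T_yX\) for \(y \in Y\).

\subsection{Proof of part~\eqref{item:mixed}}

Let \(T \cong (S^1)^a\) be the diagonal torus of \(\SU(2)^a \le S\). Only finitely many isotropy subalgebras occur for the action of \(T\) on the compact manifold \(X\). So we can choose a circle in \(T\) which has the same fixed points as \(T\) and projects nontrivially to each of the \(a\) factors. Average a K\"ahler form over \(\SU(2)^a\). Since this group is semisimple, its action is then Hamiltonian, and the circle fixes the points where its Hamiltonian is minimal. Let \(Y\) be the source of the complexified action of \(\C^*\), and let \(U\) be as above.

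A compact group which acts on \(X\) with finite kernel and fixes a point \(y\) also acts on \(T_yX\) with finite kernel. For \(y \in Y\), the torus \(T\) acts trivially on \(T_yY\), and hence with finite kernel on the normal space. This gives
\begin{equation} \label{eq:codimension}
\dim Y \le n - a.
\end{equation}

The group \(\Gamma\) commutes with \(\C^*\), so it preserves \(Y\) and \(U\). The inclusion \(Y \subset U\) is a homotopy equivalence. Therefore the restriction \(H^2(X,\R) \rightarrow H^2(Y,\R)\) has the same kernel as the restriction to \(U\). This kernel is spanned by the classes of the irreducible hypersurfaces contained in \(X \setminus U\). These are finite in number and permuted by \(\Gamma\). So in the \(\Gamma\)-equivariant exact sequence
\[ 0 \longrightarrow V_0 \longrightarrow V \longrightarrow H^{1,1}(Y,\R), \]
the action on the kernel \(V_0\) has finite image. If some \(\Gamma_i\) had virtually solvable image on \(H^{1,1}(Y,\R)\), it would have virtually solvable image on \(V\), too. But \(\Gamma_i \cong F_2\) acts faithfully on \(V\). Theorem~\ref{thm:commuting}\,\eqref{item:half}, applied to \(Y\), now gives \(2b \le \dim Y\). This includes the case that \(Y\) is a point, where we have just seen that \(b = 0\). Together with~\eqref{eq:codimension}, we get \(m + b = a + 2b \le n\). \qed

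\subsection{Proof of part~\eqref{item:extremal}}

If \(m = n\), then \(b = 0\) and \(a = n\) by part~\eqref{item:mixed}. Pick \(y \in Y\). The differential \(\mathfrak{sl}_2(\C)^n \rightarrow T_yX\) of the orbit map is \(\C^*\)-equivariant, and the target has no negative weights. So in each factor, the root vector of negative weight is mapped to zero. Since \(T\) fixes \(y\) as well, the stabilizer of \(y\) contains a Borel subgroup of \(S\). It is thus a product of \(k\) Borel subgroups of \(\SL_2(\C)\) and \(n-k\) full factors for some \(k\), and \(S \cdot y \cong (\PP^1)^k\).

The \(n-k\) full factors fix this orbit pointwise. Hence \(\SU(2)^{n-k}\) acts with finite kernel on the normal space of the orbit at \(y\), which has dimension \(n-k\). For \(k < n\), this would place a torus of rank \(n-k\) in \(\SL_{n-k}(\C)\), which is impossible. So \(k = n\). The orbit is compact and open, and therefore \(X = S \cdot y \cong (\PP^1)^n\). \qed

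\end{document}
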